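\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\vv}{\mathbf v}
\newcommand{\ve}{\mathbf e}
\newcommand{\vn}{\mathbf n}
\newcommand{\vs}{\mathbf s}
\newcommand{\va}{\mathbf a}
\newcommand{\vq}{\mathbf q}
\newcommand{\vF}{\mathbf F}
\newcommand{\xx}{\mathbf x}

\begin{document}
\title{A maximum principle proof of nonexistence of subsonic irrotational flows along infinite protruding corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elling showed that in uniformly subsonic irrotational flow along an infinite corner the velocity must vanish at infinity. We give a short proof, for the same class of weak solutions and under weaker assumptions on the walls. Quasiconformal maps, Dirichlet integrals and H\"older estimates at infinity are replaced by the first and second derivative tests at one maximum point. The argument also gives a power rate of decay and covers incompressible flow.
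\end{abstract}

\section{Introduction and related work}

Suppose a steady plane stream of gas follows an infinite wall that turns away from it. The fluid then fills an angle $\Theta>\pi$, and the corner is called \emph{protruding}; for $\Theta<\pi$ it is called \emph{receding}. A supersonic stream can often make the turn through an expansion wave \cite[section 111]{CF}. For suitable walls a subsonic stream can continue straight ahead, separated by a vortex sheet from fluid at rest. Elling \cite{E} proved that it cannot stay both irrotational and uniformly subsonic: such a flow has zero velocity at infinity, so no nonzero upstream velocity can be prescribed.

Receding corners had been treated by Yang and Yin \cite{YY} using quasiconformal maps, and in \cite[Theorem 4.1]{Esheet} by comparison. For protruding corners, comparison of stream functions meets an obstacle. The natural barrier grows only like $r^{\pi/\Theta}$ in the incompressible case, while the stream function may a priori grow like $r$. The proof in \cite{E} therefore follows Morrey's method. It adapts the quasiconformal gradient map to the walls, proves finiteness and decay of its Dirichlet integral, estimates that integral on small squares, and deduces H\"older continuity at infinity.

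We apply a maximum principle to the velocity instead. Take its two components along the asymptotic directions of the two walls. Each satisfies an elliptic equation in the interior and an approximate Neumann condition on its own wall. On the opposite wall it is smaller than the other component, by a factor tending to $|\cos\Theta|<1$. So the larger of the two, suitably weighted, cannot have its maximum in the interior or on either wall. The weight grows like a small power of $r$ up to any radius we choose, and this forces decay. The only outside input is linear elliptic theory, used to see that weak solutions are classical. No quantitative bound from that step is used later.

The tools have well-known precedents. Lieberman \cite{L} studied the gradient at a corner by maximum principles (see also \cite[section 5.1]{EL}), and \cite{E} uses a pair of wall-adapted gradient components. The closest argument we know is by Chen, Feldman, Hu and Xiang \cite[section 3]{CFHX}, who show that a bounded subsonic velocity vanishes at the vertex of a straight wedge in self-similar flow. They derive oblique derivative problems for the components normal to the walls, bound the coefficients by scaled Nirenberg and Schauder estimates, and apply a separate continuity lemma. Evaluating a differentiated equation at a maximum is Bernstein's device, our angular weight is a Hopf-type exponential barrier (compare \cite{Mi}), and the radial weight is of Phragm\'en--Lindel\"of type. Our contribution is to maximize over the two \emph{tangential} components together, which removes the need for derivative estimates and for a continuity theorem at infinity.

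Section \ref{s:eq} fixes notation and section \ref{s:th} states the results. Section \ref{s:reg} checks local smoothness. Section \ref{s:inf} contains the main argument, and section \ref{s:con} draws the conclusion.

\section{Equations and main result}\label{s:eq}

\subsection{Domain definition}

\begin{definition}
In polar coordinates let
\[
\Omega=\{r>\underline r,\ \theta^0(r)<\theta<\theta^1(r)\},
\]
where $\underline r>0$ and $\theta^0,\theta^1$ are $C^3$ functions with finite limits at infinity and
\begin{equation}\label{walls}
r\,\partial_r\theta^i\to0,\qquad r^2\partial_r^2\theta^i\to0\qquad(r\to\infty).
\end{equation}
The \emph{walls} are $B^i=\{r>\underline r,\ \theta=\theta^i(r)\}$, and $B=B^0\cup B^1$. The angle $\Theta=\theta^1(\infty)-\theta^0(\infty)$ satisfies $0<\Theta<2\pi$ and $\Theta\ne\pi$.
\end{definition}

The hypothesis in \cite{E} is $|\partial_r^k\theta^i|\le Cr^{-k-\epsilon}$ for $k=1,2,3$ and some $\epsilon>0$. It implies both \eqref{walls} and the existence of the limits.

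Only large $r$ matters, so we may increase $\underline r$ when convenient. In particular we assume that the $\theta^i$ are bounded and $0<\theta^1-\theta^0<2\pi$. Then $\theta$ is a smooth bounded function on $\Omega\cup B$.

Put $\ve^i=(\cos\theta^i(\infty),\sin\theta^i(\infty))$. On $B$ let $\vs$ be the unit tangent towards increasing $r$ and $\vn$ the unit normal pointing into the fluid, with directional derivatives $\partial_s,\partial_n$. By \eqref{walls}, the parametrization $\xx(r)=r(\cos\theta^i(r),\sin\theta^i(r))$ satisfies $\xx'\to\ve^i$ and $r\xx''\to0$. Hence
\begin{equation}\label{geom}
\vs\to\ve^i,\qquad r|\partial_s\vn|\to0,\qquad r\,\partial_n\theta\to(-1)^i
\qquad\text{on $B^i$ as $r\to\infty$.}
\end{equation}

\subsection{Polytropic pressure law}

The pressure is $\varrho^\gamma/\gamma$, with density $\varrho$ and $\gamma>1$. In suitable units Bernoulli's relation links $\varrho$, the velocity $\vv$ and the sound speed $c$ by
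\begin{equation}\label{bern}
c^2=\varrho^{\gamma-1}=1-\tfrac{\gamma-1}2|\vv|^2 .
\end{equation}
The flow is \emph{subsonic} where the Mach number $M=|\vv|/c$ is below $1$. There $|\vv|^2<2/(\gamma+1)<c^2$.

\subsection{Streamfunction formulation}

By \eqref{bern}, the derivative of $\varrho|\vv|$ with respect to $|\vv|$ is $\varrho(1-M^2)$. So in the subsonic range $1/\varrho=\hat\tau(\frac12|\varrho\vv|^2)$ for a smooth increasing function $\hat\tau\ge1$ on an interval $[0,\mu_1)$, where $\mu_1$ corresponds to $M=1$. A \emph{stream function} $\psi$ describes the flow through $\varrho\vv=(\psi_y,-\psi_x)$. Irrotationality and the slip condition become
\begin{equation}\label{stream}
\nabla\cdot\va(\nabla\psi)=0\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }B,
\qquad\text{where }\va(\vq)=\hat\tau(\tfrac12|\vq|^2)\,\vq .
\end{equation}

\begin{definition}
A \emph{uniformly subsonic flow} is a function $\psi$ with $\nabla\psi\in L^\infty(\Omega)$ and $\operatorname{ess\,sup}\frac12|\nabla\psi|^2<\mu_1$ that satisfies \eqref{stream}, the equation in the sense of distributions and the boundary condition in the sense of traces.
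\end{definition}

This is the solution class of \cite{E}. Continuity of $\vv$ is not assumed.

\subsection{Incompressible flow}

An \emph{incompressible flow} is a solution of \eqref{stream} with $\varrho\equiv\hat\tau\equiv1$. In this case boundedness of $\vv$ is a separate hypothesis.

\section{Theorem}\label{s:th}

The following are Theorems 1 and 2 of \cite{E}. Recall that $\Theta\notin\{0,\pi,2\pi\}$.

\begin{theorem}\label{t:comp}
For a polytropic gas with $\gamma>1$, every uniformly subsonic flow in $\Omega$ satisfies $\vv(\xx)\to0$ as $|\xx|\to\infty$. Thus there is no such flow whose velocity fails to vanish at infinity.
\end{theorem}

\begin{theorem}\label{t:inc}
The same holds for incompressible flows in $\Omega$ with bounded velocity.
\end{theorem}

We prove both at once. From now on ``flow'' means a flow as in either theorem.

\begin{example}
In the sector $r>1$, $0<\theta<\Theta$, the function $\psi=r^{\pi/\Theta}\sin(\pi\theta/\Theta)$ is harmonic and gives the speed $\frac\pi\Theta r^{\pi/\Theta-1}$. So nonzero flows exist for $\Theta>\pi$, their decay is slow when $\Theta$ is near $\pi$, and the conclusion fails for $\Theta=\pi$.
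\end{example}

\section{Interior and slip boundary regularity}\label{s:reg}

This section is the usual difference quotient argument. It uses two local facts about linear equations. In both, $G$ is a measurable symmetric matrix field with $\lambda I\le G\le\Lambda I$ for positive constants $\lambda,\Lambda$.

\begin{itemize}
\item[(M)] \cite[Theorem 2]{Me}. For discs $D'\Subset D$ there are $p>2$ and $C$, depending only on $D',D,\lambda,\Lambda$, such that each weak solution $d\in W^{1,2}(D)$ of $\nabla\cdot(G\nabla d+\vF)=0$ satisfies
$\|\nabla d\|_{L^p(D')}\le C(\|d\|_{L^2(D)}+\|\vF\|_{L^p(D)})$.

\item[(S)] \cite[Theorem 9.19 and Lemma 6.18]{GT}. Let $\psi\in W^{2,p}_{\rm loc}(U)$, $1<p<\infty$, solve $G:\nabla^2\psi=0$ in a bounded domain $U$.\footnote{$G:H=\operatorname{tr}(G^TH)$, and $\nabla^2$ is the Hessian.} If $G\in C^{k,\alpha}(U)$ with $k\ge0$ and $0<\alpha<1$, then $\psi\in C^{k+2,\alpha}(U)$. If also $G\in C^{0,\alpha}(\overline U)$, $\psi\in C^0(\overline U)$, and $\psi=0$ on a $C^{2,\alpha}$ boundary portion $\Gamma$, then $\psi\in C^{2,\alpha}(U\cup\Gamma)$.
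\end{itemize}

Estimate (M) also holds for concentric half-discs in $\{y>0\}$ if $d=0$ on $\{y=0\}$. To see this, extend $d$, $F^x$ and $G^{xy}$ oddly in $y$, and the other entries evenly.

\begin{proposition}\label{p:reg}
Every flow has $\vv\in C^1(\Omega\cup B)\cap C^2(\Omega)$.
\end{proposition}

\begin{proof}
On the convex set $\{|\vq|\le\|\nabla\psi\|_\infty\}$ the matrix $\va'(\vq)=\hat\tau I+\hat\tau'\vq\vq^T$ is smooth, symmetric, bounded and $\ge I$.

Near a wall point choose Cartesian coordinates in which the fluid is $y>b(x)$, with $b\in C^3$. Near an interior point take $b=0$ and work on a full disc. The Lipschitz function $\chi(x,y)=\psi(x,y+b(x))$ solves
\[
\nabla\cdot\big(J^T\va(J\nabla\chi)\big)=0,\qquad
J=\begin{bmatrix}1&-b'\\0&1\end{bmatrix},
\]
where $J\nabla\chi$ is $\nabla\psi$ at the corresponding point. Subtract this equation from its translate. The quotient $d=(\chi(x+h,y)-\chi(x,y))/h$ then solves
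\[
\nabla\cdot(J^THJ\,\nabla d+\vF)=0 .
\]
Here $H$ is the average of $\va'$ over the segment between two values of $\nabla\psi$, and $\vF$ collects the terms containing a difference quotient of $J$. The bounds on $d$ and $\vF$ and the ellipticity constants are independent of $h$, and $d=0$ on the wall. Letting $h\to0$ in (M) gives $\nabla\chi_x\in L^p$ near the point, for some $p>2$.

At interior points either axis can serve as the $x$ axis. So $\psi$ is locally $W^{2,p}$ in $\Omega$, and $\va'(\nabla\psi):\nabla^2\psi=0$ almost everywhere. Near a wall point this equation gives $|\chi_{yy}|\le C(1+|\nabla\chi_x|)$, so $\psi$ is $W^{2,p}$ up to the wall. By Sobolev embedding, $\va'(\nabla\psi)$ is locally H\"older continuous on $\Omega\cup B$. Now (S) gives $\psi\in C^2(\Omega\cup B)$, and a second application gives $\psi\in C^3(\Omega)$.
\end{proof}

By \eqref{bern}, $\nabla\varrho=-\varrho c^{-2}\nabla(\frac12|\vv|^2)$. Irrotationality, the identity $\nabla\cdot(\varrho\vv)=0$ and the slip condition therefore take the classical form
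\begin{equation}\label{sys}
\nabla\vv=(\nabla\vv)^T\ \text{ and }\ A:\nabla\vv=0\quad\text{on }\Omega\cup B,
\qquad \vv\cdot\vn=0\quad\text{on }B .
\end{equation}
Here $A=I-c^{-2}\vv\vv^T$, or $A=I$ for incompressible flow. In both cases
\begin{equation}\label{struct}
|\vv|\le C,\qquad \kappa I\le A\le I,\qquad |\nabla A|\le C|\nabla\vv|,
\end{equation}
with $\kappa=1-\sup M^2>0$ and $\kappa=1$ respectively.

\section{Regularity at infinity}\label{s:inf}

Write $\overline\Omega_R=(\Omega\cup B)\cap\{r\ge R\}$. In this section $C$ denotes positive constants and $o(1)$ denotes functions of $r$ that tend to zero at infinity. They may change from line to line, but depend only on $\Omega$ and the constants in \eqref{struct}.

\begin{theorem}\label{t:decay}
There are $R>\underline r$ and $\delta>0$, depending only on $\Omega$ and the constants in \eqref{struct}, such that
\[
|\vv(\xx)|\le C\,(R/|\xx|)^{\delta}\qquad\text{for all }\xx\in\overline\Omega_R .
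\]
\end{theorem}

\paragraph{Tangential velocity components}
For $i=0,1$ set
\[
u^i=\log|\vv\cdot\ve^i|\in[-\infty,\infty).
\]

\begin{lemma}
There is $\sigma>0$, depending only on $\Theta$, such that at all points with $r$ sufficiently large and $\vv\cdot\ve^i\neq0$,
\begin{alignat}{2}
A:\nabla^2u^i&\ge-C|\nabla u^i|^2&&\text{in }\Omega,\label{int}\\
|\partial_nu^i|&\le o(1)\,\big(r^{-1}+|\partial_su^i|\big)\qquad&&\text{on }B^i,\label{own}\\
u^{1-i}&\ge u^i+\sigma&&\text{on }B^{1-i}.\label{other}
\end{alignat}
\end{lemma}

\begin{proof}
Write $\ve=\ve^i$, $w=\vv\cdot\ve$ and $\partial_e=\ve\cdot\nabla$. Since $\nabla\vv$ is symmetric, $\nabla w=\partial_e\vv$. In coordinates with $\ve=(1,0)$, every entry of $\nabla\vv$ other than $\partial_yv^y$ is thus an entry of $\nabla w$. The equation $A:\nabla\vv=0$ expresses $\partial_yv^y$ through the others, because $A^{yy}\ge\kappa$. Hence
\begin{equation}\label{twod}
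|\nabla\vv|\le C|\nabla w| .
\end{equation}

Apply $\partial_e$ to $A:\nabla\vv=0$. By \eqref{struct} and \eqref{twod},
\[
|A:\nabla^2w|=|\partial_eA:\nabla\vv|\le C|\nabla w|^2 .
\]
Therefore
\[
A:\nabla^2u^i=\frac{A:\nabla^2w}{w}-\nabla u^i\cdot A\nabla u^i\ge-(C|w|+1)|\nabla u^i|^2 ,
\]
and \eqref{int} follows since $w$ is bounded.

On $B^i$, differentiating the slip condition along the wall gives $\vn\cdot\partial_s\vv=-\vv\cdot\partial_s\vn$. So
\[
\partial_nw=\vn\cdot\partial_e\vv
=-(\ve\cdot\vs)\,\vv\cdot\partial_s\vn+(\ve\cdot\vn)\,\vn\cdot\partial_n\vv .
\]
By \eqref{geom} we have $r|\partial_s\vn|\to0$ and $\ve\cdot\vn\to0$, and $|w|=|\vv|\,|\vs\cdot\ve|\ge\frac12|\vv|$ for large $r$. With \eqref{twod} we obtain
\[
|\partial_nw|\le o(1)\,\big(r^{-1}|w|+|\partial_sw|+|\partial_nw|\big).
\]
Absorbing the last term on the left and dividing by $|w|$ proves \eqref{own}.

On $B^{1-i}$ the velocity is parallel to $\vs$, and $\vs\to\ve^{1-i}$. Hence
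\[
\frac{|\vv\cdot\ve^i|}{|\vv\cdot\ve^{1-i}|}=\frac{|\vs\cdot\ve^i|}{|\vs\cdot\ve^{1-i}|}\to|\cos\Theta|<1 ,
\]
which proves \eqref{other}.
\end{proof}

\paragraph{Weights}
Let $f^i=\exp((-1)^ik\theta)$ with $k=2/\kappa$. We have $|\nabla\theta|=r^{-1}$. The eigenvalues of $\nabla^2\theta$ are $\pm r^{-2}$, so $|A:\nabla^2\theta|\le r^{-2}$. Thus
\[
r^2A:\nabla^2f^i\ge(\kappa k^2-k)f^i=kf^i .
\]
On $B^i$, \eqref{geom} gives $r\,\partial_nf^i=(1+o(1))kf^i$. Since $\theta$ is bounded, there is a constant $m>0$ such that for large $r$
\begin{equation}\label{f}
\begin{gathered}
0<f^i\le C,\qquad r|\nabla f^i|\le C,\\
r^2A:\nabla^2f^i\ge m\ \text{ in }\Omega,\qquad r\,\partial_nf^i\ge m\ \text{ on }B^i .
\end{gathered}
\end{equation}
We increase $\underline r$ so that \eqref{int}--\eqref{other} and \eqref{f} apply for all $r>\underline r$.

For $T>0$ let $g=\log(r/T+T/r)$. Then $r\,\partial_rg=\tanh\log(r/T)$, so
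\begin{equation}\label{g}
r|\nabla g|\le1,\qquad r^2|\nabla^2g|\le C,\qquad\text{uniformly in }T .
\end{equation}

\paragraph{Location of the maximum}

\begin{proof}[Proof of Theorem \ref{t:decay}]
For $0<\eta\le1$ and $T\ge R>\underline r$ consider
\[
W^i=u^i+\eta f^i-\eta^2g\qquad(i=0,1)\qquad\text{on }\overline\Omega_R .
\]
If $\vv\equiv0$ there, the estimate is trivial. Otherwise the continuous functions $\exp W^0$ and $\exp W^1$ are not both identically zero, because $\ve^0,\ve^1$ form a basis. They tend to zero at infinity, since $\vv$ and $f^i$ are bounded and $g\to\infty$. So the maximum of $W^i(\xx)$ over \emph{both} $i$ and $\xx$ is finite and is attained, say at $(i,\xx_*)$. In particular $\vv\cdot\ve^i\ne0$ near $\xx_*$.

Suppose $|\xx_*|>R$. We evaluate at $\xx_*$, using \eqref{f} and \eqref{g}.

\emph{Case 1: $\xx_*\in\Omega$.} Here $\nabla W^i=0$, so $r|\nabla u^i|\le C\eta$. By \eqref{int},
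\[
0\ge r^2A:\nabla^2W^i\ge m\eta-C\eta^2 .
\]

\emph{Case 2: $\xx_*\in B^i$.} Here $\partial_sW^i=0$, so $r|\partial_su^i|\le C$. By \eqref{own},
\[
0\ge r\,\partial_nW^i\ge m\eta-\eta^2-o(1).
\]

\emph{Case 3: $\xx_*\in B^{1-i}$.} By \eqref{other},
\[
0\ge W^{1-i}-W^i\ge\sigma-C\eta .
\]

None of $m$, $\sigma$, $C$ and the function $o(1)$ depends on $\eta$, $R$ or $T$. Fix first $\eta$ small and then $R$ large, so that all three right-hand sides are positive for $r\ge R$. Each case is then impossible, so $|\xx_*|=R$ for every $T\ge R$.

Given $\xx\in\overline\Omega_R$, take $T=|\xx|$. Then $g(\xx)=\log2$ and $g(\xx_*)\ge\log(|\xx|/R)$. For $j=0,1$ we get
\[
u^j(\xx)-\log2\le W^j(\xx)\le W^i(\xx_*)\le C-\eta^2\log(|\xx|/R).
\]
That is, $|\vv(\xx)\cdot\ve^j|\le C(R/|\xx|)^{\eta^2}$. As $\ve^0,\ve^1$ form a basis, the theorem holds with $\delta=\eta^2$.
\end{proof}

\section{Conclusion}\label{s:con}

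\begin{proof}[Proof of Theorems \ref{t:comp} and \ref{t:inc}]
By section \ref{s:reg}, a flow as in either theorem is a classical solution of \eqref{sys} with the bounds \eqref{struct}. Theorem \ref{t:decay} gives $\vv(\xx)=O(|\xx|^{-\delta})$, uniformly up to the walls. So the velocity vanishes at infinity.
\end{proof}

\end{document}
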